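\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{para}[1]{\par\medskip\noindent\refstepcounter{lemma}%
\thelemma.\ \textbf{#1}\ \ignorespaces}{\par\medskip}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\wh}{\widehat}
\newcommand{\dec}[1]{\langle #1\rangle}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\title{Inner horns and decorated trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

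\begin{document}
\maketitle

\begin{abstract}
We prove a homotopical nerve theorem for trees whose nodes are decorated in
Joyal's cell category $\Theta_n$, for $0\le n\le\omega$. In the first part we
set up a calculus of corner maps, and use it to relate the inner horns of
decorated trees to products and to spines. In the second part we show that the
presheaves with fillers for inner horns are exactly the fibrant objects of a
model structure, which presents the Segal presheaves of spaces that are complete
on edges. For linear trees, this says that Joyal's $\theta$-categories are the
fibrant objects of the Cisinski--Joyal model structure in every dimension. It
also describes $(\infty,n)$-categories by explicit extension conditions, as was
previously done for $n\le 2$. For general trees, it extends the inner Kan
complexes of Moerdijk and Weiss to $(\infty,n)$-operads.
\end{abstract}

\tableofcontents

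\setcounter{section}{-1}
\section{Introduction and preliminaries}
\setcounter{subsection}{-1}

\subsection{Introduction}

Categories, operads and strict $\omega$-categories can each be recovered from
a presheaf on a suitable category of shapes: the simplex category $\Delta$, the
category of trees $\Omega$ of Moerdijk and Weiss \cite{MW07}, and Joyal's cell
category $\Theta$ \cite{Joyal97}. Kock \cite{Kock} derived $\Omega$ from the
theory of polynomial functors, and showed that it is governed by the mechanism
which Berger \cite{Berger02} and Weber \cite{Weber} had isolated. The shapes are
the arities of a monad, their maps factor as generic followed by free, and the
strict structures are recognised by a Segal condition. In all three cases the
Segal condition is equivalent to the existence of unique fillers for inner
horns, an inner face being a generic face of codimension one.

The homotopical use of these shapes begins when uniqueness is dropped. For
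$\Delta$ one obtains quasi-categories, and for $\Omega$ the inner Kan complexes
of \cite{MW09}. Both are known to be correct: they are the fibrant objects of
model structures which present the complete Segal presheaves of spaces
\cite{Joyal08,JT,CM11,CM13}. For $\Theta$ one obtains the
\emph{$\theta$-categories}, which Joyal proposed in 1997 as a definition of weak
$\omega$-category (Definition~J in \cite{Leinster}). Here the homotopy theory
developed along a different line. Cisinski and Joyal proposed the model
structure generated by the spine inclusions, and Ara \cite{Ara} localised it
further to obtain a model of $(\infty,n)$-categories. The fibrant objects of
these structures are specified by conditions on mapping spaces. As far as we
know, it has remained open beyond dimension two whether filling Joyal's horns
is enough to obtain these coherences.

We show that it is, and we do so for operads at the same time. The shapes are
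trees with an object of $\Theta_n$ attached to each node. They form a category
$\Omega\wr\Theta_n$, in which the linear trees span
$\Delta\wr\Theta_n=\Theta_{n+1}$.

\begin{thm}\label{main}
Let $0\le n\le\omega$, and let $\A$ be $\Omega\wr\Theta_n$ or $\Theta_{n+1}$.
\begin{enumerate}
\item Presheaves of sets on $\A$ carry a left proper combinatorial model
structure whose cofibrations are generated by the boundary inclusions, and whose
fibrant objects are exactly the presheaves with fillers for all inner horns.
A map between fibrant objects is a fibration if and only if it has the right
lifting property for inner horn inclusions and is an isofibration on underlying
quasi-categories.
\item This model category presents the $\infty$-category of Segal presheaves of
spaces on $\A$ whose underlying Segal space is complete.
\item For $\A=\Theta_{n+1}$ it is cartesian closed, and it is the model
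structure of Cisinski and Joyal.
\end{enumerate}
\end{thm}

Imposing completeness in the higher dimensions amounts to one further explicit
family of extension conditions. This gives a description of
$(\infty,n)$-categories and $(\infty,n)$-operads in which no mapping spaces
occur (\ref{higher}).

The proof rests on the following observation. Let $X$ be a presheaf on decorated
trees, and let $c$ be a decoration of a tree $T$. Every tree over $T$ inherits a
decoration, and mapping these into $X$ produces an ordinary dendroidal set $X^c$
over $T$. If $X$ fills inner horns, then $X^c$ is an $\infty$-operad, and
restriction to the boundary of the decoration is a \emph{fibration} of
$\infty$-operads (\ref{key}). The lifting theorems for invertible arrows, which
are the delicate part of the subject, are thereby inherited from the undecorated
case.

\begin{para}{Overview of Part 1: decorated trees and their horns.}
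We describe the faces and inner horns of a decorated tree, and introduce corner
maps (\ref{corner}). These transport constructions from undecorated to decorated
presheaves (\ref{transport}), and they single out a second family of horns, the
corner horns, which are stable under products (\ref{products}). For every inner
face $\alpha$ of a decorated tree $\TT$ we find a corner horn $H$ with
\[
\Sp\TT\ \subset\ H\ \subset\ \Lambda^\alpha\TT\ \subset\ \TT ,
\]
such that the first two inclusions are built from corner horns of smaller
dimension (\ref{compare}, \ref{spines}). The combinatorial input consists of
three filtrations, none of which involves decorations (\ref{three}).
\end{para}

\begin{para}{Overview of Part 2: horn fillers and Segal presheaves.}
From the observation above we deduce that a presheaf with inner horn fillers has
well-behaved mapping spaces (\ref{maps}). The model structure is constructed
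from the Segal presheaves (\ref{model}), and the mapping spaces are used to
identify its fibrant objects (\ref{fibrant}). The last section treats the
higher completeness conditions.
\end{para}

\begin{para}{Earlier work.}
For $n=0$, parts (1) and (2) of the theorem are due to Joyal, Joyal--Tierney and
Cisinski--Moerdijk, and we use the model structures in that case as input. The
construction $L\dec P$ of \ref{marking} extends Rezk's intertwining functor
\cite{Rezk}. Corner maps, and the horns made from them, were introduced for
$\Theta_2$ by Oury \cite{Oury}. Gindi \cite{Gindi21} developed them for
$\Delta\wr\C$ with general $\C$, and studied the model structure governed by the
horns which we call corner horns of depth zero. The closest result to ours is
that of Maehara \cite{Maehara}, who compared the two kinds of horns for
$\Theta_2$, and characterised Ara's $2$-quasi-categories by inner horns and
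equivalence extensions. For the Cisinski--Joyal model structure, the relation
with Segal presheaves and the cartesian closedness are contained in the work of
Ara, Gindi \cite{Gindi12} and Rezk. The new assertions are the description of
fibrant objects and fibrations by Joyal's horns in all dimensions, and the
operadic case for $n\ge1$.
\end{para}

\medskip\noindent\textbf{A note about generality.}
As in the case of quasi-categories, we describe fibrations only when the target
is fibrant. We define $(\infty,n)$-operads as Segal presheaves on decorated
trees. This is modelled on the enriched operads of Chu and Haugseng \cite{CH},
but we do not carry out a formal comparison with their framework.

\subsection{Trees and dendroidal sets}

\begin{para}{Conventions.}\label{conv}
We write $\wh\A$ for the category of presheaves of sets on $\A$, identify objects
with representable presheaves, and call the elements of a presheaf \emph{cells}.
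A map is \emph{built from} a class of maps if it is a transfinite composite of
pushouts of members of the class; retracts are not allowed. For inclusions
$i:K\subset L$ and $i':K'\subset L'$, we denote by $i\pp i'$ the inclusion of
$K\times L'\cup L\times K'$ in $L\times L'$.

The following criterion is used constantly. A map from $K'\subset L'$ to
$K\subset L$ is a pushout square if and only if it restricts to a bijection from
the cells of $L'$ outside $K'$ to the cells of $L$ outside $K$.
\end{para}

\begin{para}{Trees.}
We use the trees of \cite{Kock}. A tree $T$ is a polynomial endofunctor
$T^0\leftarrow T^2\to T^1\to T^0$, with $T^0$ the set of edges and $T^1$ the set
of nodes, and the maps in $\Omega$ are the maps between the free monads on
trees. We need the following facts \cite[\S1.3]{Kock}. A map $\phi:S\to T$ is
determined by its effect on edges. It sends each node $w$ to a subtree
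$\phi(w)$, and distinct nodes go to subtrees with no node in common. It factors
as a surjection, which deletes unary nodes, followed by an injection. Up to
isomorphism, an injection into $T$ is given by a subtree $R$ and a set of inner
edges of $R$ to be contracted; these are the \emph{faces} of $T$.

The tree without nodes is denoted $\eta$, and a tree with one node is a
\emph{corolla}. The linear trees span $\Delta$. Throughout, $\B$ denotes either
$\Delta$ or $\Omega$, and `tree' means object of $\B$.
\end{para}

\begin{para}{Presheaves on trees.}
The \emph{boundary} $\partial T$ is the union of the proper faces of $T$. For an
inner edge $e$, the \emph{horn} $\Lambda^eT$ is the union of the proper faces
other than the contraction $T/e$. The \emph{spine} $\Sp T$ is the union of the
subtrees with at most one node. A map in $\wh\B$ is \emph{normal} if it is built
from boundary inclusions, and \emph{inner anodyne} if it is built from
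inclusions $\Lambda^eT\subset T$. Automorphisms of $S$ act freely on
$\Hom(S,T)$, and every monomorphism whose target maps to a normal presheaf is
normal \cite[\S1]{CM11}. Restriction to $\Delta$ gives the underlying simplicial
set of a presheaf. An inner fibration of quasi-categories is an
\emph{isofibration} if invertible edges lift to invertible edges with prescribed
source.
\end{para}

\begin{thm}[{Joyal \cite{Joyal08}; Cisinski--Moerdijk \cite{CM11}, see also \cite{HM}}]\label{base}
There is a model structure on $\wh\B$ whose cofibrations are the normal maps and
whose fibrant objects are the presheaves with fillers for inner horns. A map
between fibrant objects is a fibration if and only if it has the right lifting
property for inner horn inclusions and is an isofibration on underlying
quasi-categories.
\end{thm}

No property of the dendroidal tensor product will be used.

\begin{para}{Cylinders.}\label{cyl}
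Let $E^m$ be the presheaf whose cells of shape $S$ are the functions
$S^0\to\{0,\dots,m\}$. The map $E^m\to1$ has the right lifting property for all
monomorphisms. Extend $[m]\mapsto E^m$ by colimits to a functor $E$ on simplicial
sets. A cell of $E(K)$ of shape $S$ is a nondegenerate $m$-simplex of $K$ together
with a surjection $S^0\to\{0,\dots,m\}$, so $E$ preserves monomorphisms. Hence
$Z\times E^\bullet$ is a cosimplicial resolution of $Z$ whenever $Z$ is normal.
The standard properties of resolutions \cite[Ch.~16]{Hirschhorn} give:

\emph{If $i$ is a normal map between normal presheaves and $j$ is a monomorphism
of simplicial sets, then $i\pp E(j)$ is normal. It is a trivial cofibration if
$i$ is a trivial cofibration or $j$ is a weak homotopy equivalence.}

We put $J=\eta\times E^1$. This is the nerve of the free-standing isomorphism.
\end{para}

\section{Decorated trees and their horns}
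\setcounter{subsection}{-1}

\subsection{Decorated trees}

\begin{para}{The wreath product.}
For a category $\C$, an object of $\B\wr\C$ is a pair $\TT=(T;c)$, where $T$ is a
tree and $c=(c_v)_{v\in T^1}$ is a family of objects of $\C$. A map
$(S;d)\to(T;c)$ consists of a map $\phi:S\to T$ and a map $d_w\to c_v$ for each
pair of nodes with $v\in\phi(w)$. Following Berger \cite{Berger07}, let
$\Theta_0$ be the terminal category, put $\Theta_{n+1}=\Delta\wr\Theta_n$, and
let $\Theta_\omega=\Delta\wr\Theta_\omega$ be the union of these. The terminal
object of $\Theta_n$ is denoted $\bullet$.

From now on
\[
\C=\Theta_n\quad(0\le n\le\omega),\qquad \A=\B\wr\C .
\]
If $n>0$ then $\C$ is itself of the form $\Delta\wr\Theta_m$, so notions defined
for $\A$ make sense for $\C$. Our inductions run over all these categories at
once. A presheaf on $\B$ is regarded as a presheaf on $\A$ by means of the
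projection; the tree $T$ then becomes $(T;\bullet)$.
\end{para}

\begin{para}{Faces and degeneracies.}
The \emph{dimension} of $\TT$ is $|\TT|=\sum_v(1+|c_v|)$, with $|\bullet|=0$.
A map $(S;d)\to(T;c)$ amounts to $\phi$ together with, for each $w$, a cell $f_w$
of $\prod_{v\in\phi(w)}c_v$ of shape $d_w$. It is a \emph{degeneracy} if $\phi$
is surjective and $f_w$ is a degeneracy whenever $\phi(w)$ has a node.
Isomorphisms count as degeneracies. It is a \emph{face} if $\phi$ is injective
and every $f_w$ is nondegenerate.

We recall the basic properties of $\C$ \cite{Berger02,Berger07,BR}. It has no
nontrivial automorphisms. Its degeneracies have sections and are determined by
their sets of sections. Every cell of a presheaf is uniquely a degeneracy of a
nondegenerate cell. A nondegenerate cell of a product of representables has
dimension at most the sum of their dimensions.

It follows that every map in $\A$ is a degeneracy followed by a face, uniquely up
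to isomorphism: delete the nodes $w$ with $\phi(w)$ trivial, and decompose the
remaining $f_w$. Noninvertible degeneracies lower the dimension, and
noninvertible faces raise it. The union of the proper faces of $\TT$ is its
\emph{boundary} $\partial\TT$. The cells of $\TT$ outside the boundary are the
degeneracies with target $\TT$.
\end{para}

\begin{lemma}\label{skeletal}
Every monomorphism in $\wh\A$ whose target $Y$ maps to a representable is built
from boundary inclusions. If $\B=\Delta$, this holds for every monomorphism.
\end{lemma}

\begin{proof}
An automorphism of $(S;d)$ is determined by the underlying automorphism of $S$.
So in both cases automorphisms act freely on the cells of $Y$.

Let $\sigma$ be a degeneracy in $\A$. Any section of its underlying tree map,
together with any sections of its components, extends to a section of $\sigma$:
at the deleted nodes choose arbitrary maps, which exist since every object of
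$\C$ receives a map from $\bullet$. The sections of a surjection of trees are
jointly surjective on edges. Hence degeneracies in $\A$ have sections and are
determined by their sets of sections.

Suppose $\sigma^*y=\sigma'^*y'$ with $y$ and $y'$ nondegenerate. For each section
$\delta$ of $\sigma$ we have $y=(\sigma'\delta)^*y'$, so $\sigma'\delta$ is a
face. By symmetry the dimensions agree, so it is an isomorphism $\theta$, and by
freeness $\theta$ does not depend on $\delta$. By symmetry again, $\theta\sigma$
and $\sigma'$ have the same sections, so they are equal. Thus each cell of $Y$ is
a degeneracy of a nondegenerate cell, uniquely up to unique isomorphism. We can
therefore attach one representative of each isomorphism class of missing
nondegenerate cells, in order of dimension.
\end{proof}

\begin{para}{Inner horns.}\label{horns}
Let $c=([p];c_1,\dots,c_p)$ and $c'=([q];c'_1,\dots,c'_q)$ be objects of $\C$.
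A maximal simplex $\sigma$ of $\Delta^p\times\Delta^q$ is a lattice path. It
determines an interleaving of the two lists of decorations, and hence a cell of
$c\times c'$, called a \emph{shuffle} and also denoted $\sigma$. The shuffles are
the nondegenerate cells of dimension $|c|+|c'|$. For $n=0$ the only shuffle
is $\bullet$.

The \emph{inner faces} of $\TT=(T;c)$ are defined recursively, and are of two
kinds.
\begin{itemize}
\item Contract an inner edge $e$ of $T$ joining nodes $v$ and $v'$, and decorate
the merged node by a shuffle $\sigma$ of $c_v$ and $c_{v'}$.
\item Keep $T$, and replace one decoration $c_v$ by one of its inner faces.
\end{itemize}
These are the faces of codimension one all of whose constituent tree maps
preserve the boundary, that is, the generic ones. For an inner face $\alpha$, the
\emph{inner horn} $\Lambda^\alpha\TT$ is the union of the proper faces other than
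$\alpha$. A presheaf is \emph{inner Kan} if every map into it from an inner horn
$\Lambda^\alpha\TT$ extends to $\TT$.

Joyal's horns are unions of faces of codimension one. They agree with ours,
because the proper faces of an object of $\Theta$ are the cells of a regular
decomposition of a sphere \cite{Berger02,Berger07}, so that each face of higher
codimension lies in at least two faces of codimension one. Thus the inner Kan
presheaves on $\Theta$ are the $\theta$-categories.
\end{para}

\subsection{Corner maps}

\begin{para}{Markings.}\label{marking}
For a tree $S$ put $N(S)=S^1+\{*\}$. A map $\phi:S'\to S$ induces
$N(S)\to N(S')$, sending $v$ to the node $w$ with $v\in\phi(w)$ if there is one,
and to $*$ otherwise. A \emph{marking} of $L\in\wh\B$ by a finite set $I$ is a
map $L\to N^I$. So a cell $x\in L(S)$ assigns a node $x(i)$ of $S$ to certain
indices $i$, which it is said to \emph{cover}. A tree is marked by its own set of
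nodes, and markings pull back along arbitrary maps.

Given a marked presheaf $L$ and a family $P=(P_i)_{i\in I}$ in $\wh\C$, define
$L\dec P\in\wh\A$ by
\[
L\dec P(S;d)=\sum_{x\in L(S)}\ \prod_{i\text{ covered by }x}P_i(d_{x(i)}).
\]
Its cells are written $(x,p)$. The construction is functorial in $P$ and
preserves colimits in $L$. The representable $(T;c)$ is $T\dec c$. Its
\emph{spine} is defined recursively by
\[
\Sp(T;c)=(\Sp T)\dec{\Sp c},\qquad \Sp\bullet=\bullet .
\]
For $\A=\Theta_{n+1}$ this is the usual union of globes.
\end{para}

\begin{para}{Corner maps.}\label{corner}
Suppose given a subpresheaf $K\subset L$, and subpresheaves $Q_i\subset P_i$ for
some of the indices, called the \emph{constrained} ones. A cell $(x,p)$ of
$L\dec P$ is \emph{new} if $x\notin K$ and, for every constrained $i$, the cell
$x$ covers $i$ and $p_i\notin Q_i$. The cells that are not new form a
subpresheaf. Its inclusion in $L\dec P$ is the \emph{corner map} with
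\emph{base} $K\subset L$ and \emph{constraints} $Q_i\subset P_i$. When all
indices are constrained we write it as $[K\subset L;\,Q\subset P]$.

With no constraints, the corner map is $K\dec P\subset L\dec P$. With base
$\emptyset\subset L$ and a single constraint, it is the map induced by enlarging
$Q_i$ to $P_i$. The boundary inclusion of $(T;c)$ is
$[\partial T\subset T;\,\partial c\subset c]$.
\end{para}

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] If the base of a corner map, or one of its constraints, is built from
a class of monomorphisms, then the corner map is built from the corner maps
obtained by substituting members of that class, with the induced markings.
\item[(b)] If $i$ and $i'$ are corner maps with bases $b$ and $b'$, then
$i\pp i'$ is the corner map with base $b\pp b'$, marked by the sum of the two
index sets, and with the constraints of both.
\item[(c)] Adding a constraint $Q_i\subset P_i$ enlarges the domain of a corner
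map by a pushout of the corner map that has the old base and constraints, but in
which $P_i$ is replaced by $Q_i$.
\item[(d)] Write $\partial_PL$ for the domain of
$[\emptyset\subset L;\,Q\subset P]$. Then $\partial_PK\subset\partial_PL$ is built
from corner maps with base $K\subset L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply the criterion of \ref{conv}. A new cell consists of a cell of the
complement of $K$, cells of the complements of the $Q_i$, and unconstrained
data. So a filtration of the base or of a constraint partitions the new cells,
and a bijection of complements induces a bijection of new cells. This gives (a).
For (b), we have $L\dec P\times L'\dec{P'}=(L\times L')\dec{P,P'}$, and a pair of
cells is new if and only if both are. For (c), let $P^{(i)}$ be $P$ with $P_i$
replaced by $Q_i$. The cells which cease to be new are the new cells lying in
$L\dec{P^{(i)}}$. For (d), $\partial_PL$ is the union of the $L\dec{P^{(i)}}$.
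Adjoin these to $\partial_PK$ one at a time. Each step is a pushout of the corner
map for $P^{(i)}$ in which the previously treated indices are constrained.
\end{proof}

\begin{para}{Corner horns.}
A \emph{corner horn of depth zero} is a map
$[\Lambda^eT\subset T;\,\partial c\subset c]$. It omits the faces corresponding to
all shuffles at $e$ at once. A \emph{corner horn of depth $j+1$} is a corner map
with base $\partial T\subset T$, whose constraint at one node $v$ is a corner
horn $H'\subset c_v$ of depth $j$, and whose constraint at each other node $w$ is
$\partial c_w\subset c_w$. The \emph{dimension} of a corner horn is that of its
target. A map is \emph{anodyne} if it is built from corner horns.

Attaching a corner horn creates a nondegenerate cell of the same dimension, since
a degeneracy relation for the top cell would be a relation among new cells and
would hold in the representable. Consequently:
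\begin{equation}\label{small}
\parbox{0.85\textwidth}{\em an anodyne map between subpresheaves of $\partial\TT$
is built from corner horns of dimension less than $|\TT|$.}
\end{equation}
\end{para}

\begin{lemma}\label{transport}
Consider a corner map with normal base.
\begin{enumerate}
\item[(a)] It is built from boundary inclusions.
\item[(b)] If its base is inner anodyne, it is anodyne.
\item[(c)] If it has a constraint $u$ such that $u\pp i$ is anodyne for every
monomorphism $i$ in $\wh\C$, it is anodyne.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{rules}(a) we may assume that the base is $K\subset S$, where
$K=\partial S$ in cases (a) and (c), and $K=\Lambda^eS$ in case (b). Every cell of
$S$ outside $K$ covers all nodes of $S$. It therefore covers the same indices as
the identity cell $x$. If $x$ fails to cover a constrained index, there are no
new cells.

Otherwise put $P'_w=\prod_{x(i)=w}P_i$ for each node $w$ of $S$. Let
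$Q'_w\subset P'_w$ be the $\pp$-product of the maps $Q_i\subset P_i$ with
$x(i)=w$, where $Q_i$ is taken to be $\emptyset$ for unconstrained $i$. (The empty
$\pp$-product is $\emptyset\subset\bullet$.) Then $S\dec P=S\dec{P'}$, and our
map is $[K\subset S;\,Q'\subset P']$. Each $Q'_w\subset P'_w$ is built from
boundary inclusions by \ref{skeletal}, and in case (c) one of them is anodyne.
Applying \ref{rules}(a) at each node in turn gives boundary inclusions in
case (a), corner horns of depth zero in case (b), and corner horns of positive
depth in case (c).
\end{proof}

\subsection{Three filtrations}

\begin{lemma}\label{three}
The following inclusions are inner anodyne.
\begin{enumerate}
\item[(a)] $\Sp T\subset\Lambda^eT$, for an inner edge $e$ of a tree $T$. Hence
also $\Sp T\subset T$, for every tree.
\item[(b)] $(\Lambda^k_i\subset\Delta^k)\pp(\partial\Delta^m\subset\Delta^m)$, for
$0<i<k$.
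\item[(c)] The inclusion of
$\partial\Delta^p\times\Delta^q\cup\Delta^p\times\partial\Delta^q$ in the union of
all nondegenerate simplices of $\Delta^p\times\Delta^q$ other than a given
maximal simplex $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the nondegenerate cells are monomorphisms. We arrange the missing
ones in pairs, consisting of an \emph{upper} cell and one of its inner faces, the
\emph{lower} cell. We order the pairs so that all other proper faces of an upper
cell are present when its turn comes. Each pair is then attached along an inner
horn.

(a) The faces outside the spine are those whose subtree $R$ has an inner edge.
Choose an inner edge $e_R$ in each such $R$, with $e_T=e$. Pair two faces with
subtree $R$ if they differ only in whether $e_R$ is contracted. Order the pairs by
increasing size of $R$, and then by decreasing number of contracted edges. Any
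other proper face of an upper cell has a smaller subtree, or has the same subtree
and belongs to a pair with more contractions. The last pair is $(T,T/e)$, and
just before it we have reached $\Lambda^eT$.

(b) The missing simplices are the chains in $[k]\times[m]$ whose second projection
is surjective and whose first projection omits at most $i$. In such a chain, let
$(i-1,j)$ be the last vertex with first coordinate $i-1$. Pair two chains if they
differ only in the presence of $(i,j)$, which is an inner vertex. Order the pairs
by length and then by $j$. Remove from an upper chain a vertex other than
$(i,j)$, and suppose the result is still missing. If the removed vertex is
$(i-1,j)$, the result is the lower chain of a pair of the same length with
smaller $j$. Otherwise it is a shorter upper chain.

(c) The missing simplices are the paths from $(0,0)$ to $(p,q)$ with steps
$(1,0)$, $(0,1)$ and $(1,1)$, other than $\sigma$. Each unit square of the grid
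lies above or below $\sigma$. Its \emph{far corner} is the upper left one in the
first case, and the lower right one in the second. A \emph{bulge} of a maximal
path is a vertex at which the path runs along two sides of a square through its
far corner. The path $\sigma$ has no bulge, and every other maximal path has at
least one. Two bulges are never adjacent, for otherwise a square below $\sigma$
would lie directly above, or directly to the left of, a square above $\sigma$.

For a missing path $\rho$, let $\tau(\rho)$ be the maximal path obtained by
replacing each diagonal step with the route through the far corner. The paths
$\rho$ with $\tau(\rho)=\tau$ are exactly those obtained from $\tau$ by omitting
a set of bulges. Pair two of them if they differ only in the presence of the
first bulge. Order the pairs by decreasing number of squares between $\tau$ and
$\sigma$, and then by increasing length. Remove from an upper path a vertex other
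than the first bulge. If the result is still missing, the removed vertex was a
corner of a square traversed along two sides. If it was the far corner, we get a
shorter upper path with the same $\tau$. Otherwise we get a path whose $\tau$
encloses one more square.
\end{proof}

\subsection{Products, horns and spines}

\begin{prop}\label{products}
Let $\B=\Delta$. If $u$ is anodyne and $i$ is a monomorphism in $\wh\A$, then
$u\pp i$ is anodyne.
\end{prop}

\begin{proof}
It is enough to treat a corner horn $u$ and a boundary inclusion $i$. We use
induction on the depth of $u$. By \ref{rules}(b), $u\pp i$ is a corner map. In
depth zero its base is inner anodyne by \ref{three}(b), and \ref{transport}(b)
applies. In positive depth it has a constraint which is a corner horn of smaller
depth, and \ref{transport}(c) applies by induction.
\end{proof}

So from now on, for either choice of $\B$, \emph{a corner map with normal base
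is anodyne as soon as its base is inner anodyne or one of its constraints is
anodyne.} We use this without further reference.

\begin{prop}\label{compare}
For each inner face $\alpha$ of $\TT$ there is a corner horn $H\subset\TT$ such
that $H\subset\Lambda^\alpha\TT$ is an anodyne inclusion. Every corner horn occurs
in this way.
\end{prop}

\begin{proof}
Suppose first that $\alpha$ is given by an edge $e$ joining $v$ and $v'$, and a
shuffle $\sigma$. Let $D\subset c_v\times c_{v'}$ be the union of the
nondegenerate cells other than $\sigma$, and consider
\[
u:\ \partial c_v\times c_{v'}\ \cup\ c_v\times\partial c_{v'}\ \subset\ D .
\]
This map is anodyne. Indeed, for $n=0$ it is an identity. For $n>0$, the cells of
$c_v\times c_{v'}$ outside the domain of $u$ are the new cells of the corner map
described in \ref{rules}(b), and those lying over the lattice path $\sigma$ are
the degeneracies of the shuffle. So $u$ is a pushout of a corner map with the
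base of \ref{three}(c).

Let $H$ be the corner horn of depth zero at $e$. The cells of $\Lambda^\alpha\TT$
outside $H$ are the new cells of the corner map with base
$\partial(T/e)\subset T/e$, constraint $u$ at the merged node, and boundary
constraints at the other nodes. Hence $H\subset\Lambda^\alpha\TT$ is a pushout of
this anodyne map.

Now suppose that $\alpha$ comes from an inner face $\alpha'$ of $c_v$. Then
$\Lambda^\alpha\TT\subset\TT$ is the corner map with base $\partial T\subset T$,
constraint $\Lambda^{\alpha'}c_v\subset c_v$ at $v$, and boundary constraints
elsewhere. By induction there is a corner horn $H'\subset c_v$ with
$H'\subset\Lambda^{\alpha'}c_v$ anodyne. Let $H$ be the corner horn of $\TT$ with
constraint $H'\subset c_v$. Then $H\subset\Lambda^\alpha\TT$ is a pushout of a
corner map with the anodyne constraint $H'\subset\Lambda^{\alpha'}c_v$. The last
assertion is clear from the construction.
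\end{proof}

\begin{prop}\label{spines}
For each corner horn $H\subset\TT$, the spine is contained in $H$, and
$\Sp\TT\subset H$ is anodyne. For every $\TT$, the inclusion $\Sp\TT\subset\TT$ is
anodyne.
\end{prop}

\begin{proof}
If $\TT$ has no corner horn, then it equals its spine. So the second statement
follows from the first, and we prove both by induction on dimension. Let
$\TT=(T;c)$. If $H$ has depth zero, put $P=c$. Otherwise $H$ has a constraint
$H'\subset c_v$, and we let $P$ be $c$ with $c_v$ replaced by $H'$. By induction
each $\Sp c_w\subset P_w$ is anodyne. Enlarging one decoration at a time shows
that $\Sp\TT\subset(\Sp T)\dec P$ is anodyne.

If $H$ has depth zero, we continue with
\[
(\Sp T)\dec c\ \subset\ (\Lambda^eT)\dec c\ \subset\ H .
\]
The first inclusion is anodyne by \ref{three}(a). The second is obtained by
adding the constraints one at a time. By \ref{rules}(c) it is built from corner
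maps with base $\Lambda^eT\subset T$, so it is anodyne.

If $H$ has positive depth, we continue with
\[
(\Sp T)\dec P\ \subset\ T\dec P\ \subset\ T\dec P\cup(\partial T)\dec c\ \subset\ H .
\]
The first inclusion is anodyne by \ref{three}(a). The second is a pushout of the
corner map with base $\emptyset\subset\partial T$ and the single constraint
$H'\subset c_v$. Its target is the domain of the corner map with base
$\partial T\subset T$ and this same single constraint. The third inclusion adds
the remaining constraints, so by \ref{rules}(c) it is built from corner maps
having the anodyne constraint $H'\subset c_v$.
\end{proof}

\begin{cor}\label{cancel}
\begin{enumerate}
\item[(a)] Every anodyne map is built from inner horn inclusions.
\item[(b)] Let $\WW$ be a class of monomorphisms which contains the spine
inclusions and is closed under pushouts and transfinite composites. Suppose that
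a monomorphism $g$ lies in $\WW$ whenever $f$ and $gf$ do. Then $\WW$ contains
the anodyne maps and the inner horn inclusions.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By \ref{compare} and (\ref{small}), a corner horn is the composite of a map
built from corner horns of smaller dimension and an inner horn inclusion. Use
induction on dimension.

(b) Let $H\subset\TT$ be a corner horn. By \ref{spines}, (\ref{small}) and
induction on dimension, $\Sp\TT\subset H$ is in $\WW$. By cancellation so is
$H\subset\TT$. Thus $\WW$ contains the anodyne maps. Cancelling
$H\subset\Lambda^\alpha\TT$ gives the inner horn inclusions.
\end{proof}

As a first application we get a common generalisation of the strict
horn-filling theorems of Berger \cite{Berger02} and Moerdijk and Weiss
\cite{MW09}; compare \cite[\S2.5]{Kock}.

\begin{cor}
A presheaf $X$ on $\A$ has unique fillers for inner horns if and only if
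$X(\TT)\to\Hom(\Sp\TT,X)$ is bijective for all $\TT$.
\end{cor}

\begin{proof}
Apply \ref{spines} and \ref{cancel} to the class of monomorphisms which
$\Hom(-,X)$ sends to bijections.
\end{proof}

\section{Horn fillers and Segal presheaves}
\setcounter{subsection}{-1}

\subsection{Reduction to undecorated trees}

\begin{para}{Admissible maps.}
The \emph{underlying simplicial set} of $X\in\wh\A$ is
$[m]\mapsto X([m];\bullet)$. If $X$ extends along anodyne maps, this is a
quasi-category. Call $f:X\to X'$ \emph{admissible} if both $f$ and $X'\to1$ have
the right lifting property for anodyne maps, and $f$ is an isofibration on
underlying quasi-categories. If $X$ is inner Kan, then $X\to1$ is admissible by
\ref{cancel}(a).
\end{para}

\begin{prop}\label{key}
Let $(T;c)$ be a decorated tree, and let $K\subset L$ be a trivial cofibration in
$\wh\B$, with $L$ marked by means of a map $L\to T$. Then every admissible map
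$f:X\to X'$ has the right lifting property for
$[K\subset L;\,\partial c\subset c]$.
\end{prop}

\begin{proof}
For a presheaf $L$ over $T$, let $\partial_cL$ be the domain of
$[\emptyset\subset L;\,\partial c\subset c]$. The functors $L\mapsto L\dec c$ and
$L\mapsto\partial_cL$ from $\wh\B/T$ to $\wh\A$ preserve colimits. Denote their
right adjoints by $X\mapsto X^c$ and $X\mapsto X^{\partial c}$, and consider the
map over $T$
\[
q:\ X^c\longrightarrow Y:=X^{\partial c}\times_{X'^{\partial c}}X'^{c}.
\]
The domain of $[K\subset L;\,\partial c\subset c]$ is the pushout of $K\dec c$ and
$\partial_cL$ along $\partial_cK$. So lifting $f$ against this corner map is the
same as lifting $q$ against $K\subset L$ over $T$. It suffices to prove that $q$
is a fibration in $\wh\B$, and we check the conditions of \ref{base}.

If $K\subset L$ is an inner horn inclusion over $T$, then the three maps
\[
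[K\subset L;\,\partial c\subset c],\qquad
\partial_cK\subset\partial_cL,\qquad K\dec c\subset L\dec c
\]
are anodyne, the second by \ref{rules}(d). Therefore $q$, the map
$X^{\partial c}\to X'^{\partial c}$, and the map $X'^c\to T$ have the right
lifting property for inner horn inclusions. The presheaf $T$ is fibrant, being
the nerve of an operad. Hence $X'^c$, $Y$ and $X^c$ are fibrant.

It remains to see that $q$ is an isofibration. If $T=\eta$, then
$\partial_cL=\emptyset$, and $q$ is the map of underlying quasi-categories induced
by $f$. Suppose that $T$ has a node. If $L\to T$ factors through an edge of $T$,
then no cell of $L$ covers that node, so $\partial_cL=L\dec c$. Thus $q$
restricts to an isomorphism on the fibres over each edge of $T$. The underlying
simplicial set of $T$ is the nerve of a poset. So an invertible edge of $Y$ lies
in one of these fibres, together with an inverse and the simplices witnessing
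invertibility. It therefore lifts as required.
\end{proof}

\subsection{Mapping spaces}

A \emph{cofibration} in $\wh\A$ is a retract of a map built from boundary
inclusions. For presheaves $Z$ and $X$ on $\A$, define a simplicial set by
\[
\Map(Z,X)_m=\Hom(Z\times E^m,X).
\]
The diagonals of the $E^m$ make this a simplicial enrichment of $\wh\A$.

\begin{prop}\label{maps}
Let $f:X\to X'$ be admissible and let $i:Z\to Z'$ be a cofibration. Then
\[
\Map(Z',X)\longrightarrow\Map(Z,X)\times_{\Map(Z,X')}\Map(Z',X')
\]
is a Kan fibration. It is a trivial fibration if $i$ is anodyne.
\end{prop}

\begin{proof}
We must lift $f$ against $i\pp E(j)$, where either $i$ is a boundary inclusion
and $j$ is a simplicial horn inclusion, or $i$ is a corner horn and $j$ is a
simplicial boundary inclusion. In both cases $i$ is a corner map with some base
$b$ and target $(T;c)$. By \ref{rules}(b), $i\pp E(j)$ is the corner map with base
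$b\pp E(j)$ and the same constraints, marked through the projection to $T$.

If $i$ is a boundary inclusion or a corner horn of depth zero, then $b\pp E(j)$ is
a trivial cofibration by \ref{cyl}, and \ref{key} applies. If $i$ has positive
depth, then the base is normal and one constraint is anodyne, so $i\pp E(j)$ is
anodyne.
\end{proof}

\subsection{The model structure}

\begin{para}{Segal presheaves.}
Let $\PP$ be the $\infty$-category of presheaves of spaces on $\A$. An object of
$\PP$ is a \emph{Segal presheaf} if it is local for the spine inclusions. It is
\emph{complete on edges} if it is also local for $\eta\subset J$, which says that
its underlying Segal space is complete. Let $\LL\subset\PP$ be the reflective
subcategory of such objects, and let $W$ be the class of maps in $\wh\A$ which
become equivalences in $\LL$.

The inclusion $\wh\A\subset\PP$ preserves limits, sums, filtered colimits, and
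pushouts along monomorphisms. So the monomorphisms in $W$ satisfy the hypotheses
of \ref{cancel}(b), and $W$ contains all anodyne maps and inner horn inclusions.
\end{para}

\begin{lemma}\label{proj}
For every $Z\in\wh\A$ the projection $Z\times E^m\to Z$ is in $W$.
\end{lemma}

\begin{proof}
Since $Z$ is the colimit in $\PP$ of its cells, we may assume $Z=\TT$. Represent
an object of $\LL$ by an injectively fibrant simplicial presheaf $R$. For a
simplicial set $K$, let $R_K$ be the presheaf of sets $\Hom(K,R(-))$. By
adjunction, a monomorphism $i$ in $\wh\A$ induces a weak equivalence on mapping
spaces into $R$ if and only if $R_{K'}\to R_K$ has the right lifting property for
$i$, for all inclusions $K\subset K'$.

In particular these maps lift against anodyne maps and against $\eta\subset J$.
Since $R_\emptyset=1$, they are admissible. By \ref{maps}, applied to
$\emptyset\subset\TT$, they lift against $\TT\times E^0\subset\TT\times E^m$. So
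this section of the projection is in $W$.
\end{proof}

\begin{prop}\label{model}
The cofibrations and the class $W$ define a left proper combinatorial model
structure on $\wh\A$. Its underlying $\infty$-category $\MM$ is equivalent to
$\LL$.
\end{prop}

\begin{proof}
The class $W$ is the inverse image of the equivalences under a functor that
preserves filtered colimits. So it is accessible, is closed under filtered
colimits, and has the two-out-of-three property. It is stable under pushout along
monomorphisms. By Smith's theorem \cite[\S A.2.6]{Lurie}, it remains to show that
a map $p:Y\to X$ with the right lifting property for boundary inclusions is in
$W$.

Colimits in $\PP$ are universal, so $p$ is the colimit in $\PP$ of its pullbacks
along the cells of $X$. We may therefore assume that $X$ is representable. Then
$p$ has a section $s$. By \ref{skeletal}, the inclusion
$Y+Y\subset Y\times E^1$ is a cofibration, so lifting gives a homotopy
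$Y\times E^1\to Y$ from $sp$ to the identity. By \ref{proj}, $p$ becomes invertible
in $\LL$.

The inclusion of $\wh\A$ into the localised injective model category presenting
$\LL$ is left Quillen. It induces a functor $F:\MM\to\LL$ which preserves
colimits, and which is conservative by the definition of $W$. Let $G:\PP\to\MM$
be the colimit-preserving extension of $\A\to\MM$. Then $FG$ is the reflection
$\PP\to\LL$. As $F$ is conservative, $G$ descends to a functor $\LL\to\MM$ with
$FG\simeq\mathrm{id}$. For $Z\in\wh\A$, the object $GFZ$ is the colimit in $\MM$
of the cells of $Z$, so there is a natural map $GFZ\to Z$. The functor $F$ sends
this map to an equivalence, and so it is one.
\end{proof}

\begin{prop}\label{fibrant}
Every admissible map is a fibration.
\end{prop}

\begin{proof}
Let $X\to1$ be admissible, and let $NX$ be the simplicial presheaf
$\TT\mapsto\Map(\TT,X)$. There is a natural comparison map from $\Map(Z,X)$ to
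the space of maps $Z\to NX$ in $\PP$. It is an equivalence when $Z$ is
representable. By \ref{maps}, $\Map(-,X)$ takes pushouts along cofibrations
between cofibrant objects to homotopy pullbacks, and transfinite composites of
such cofibrations to homotopy limits. The boundary of $\TT$ is built from cells of
smaller dimension. So by induction on dimension and on cell attachments, the
comparison map is an equivalence for every cofibrant $Z$.

The spine inclusions are anodyne by \ref{spines}, so $NX$ is a Segal presheaf by
\ref{maps}. The inclusion $\eta\subset J$ is a homotopy equivalence for the
enrichment $\Map$, so $NX$ is complete on edges. Consequently $\Map(-,X)$ sends
maps in $W$ between cofibrant objects to weak equivalences.

Now let $f:X\to X'$ be admissible, and let $i$ be a trivial cofibration between
cofibrant objects. The preceding paragraph applies to both $X$ and $X'$. So the
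Kan fibration of \ref{maps} is a weak equivalence, and hence is surjective on
vertices. This says that $f$ lifts against $i$. Finally, the generating
cofibrations have cofibrant domains, so the generating trivial cofibrations can
be chosen to have cofibrant domains too \cite[Cor.~2.7]{Barwick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The model structure and part (2) are given by \ref{model}. The inner horn
inclusions and $\eta\subset J$ are trivial cofibrations. So fibrant objects are
inner Kan, and fibrations between them have the properties stated in (1).
Conversely, by \ref{cancel}(a), a map with these properties between inner Kan
presheaves is admissible, as is the map from an inner Kan presheaf to $1$. These
are fibrations by \ref{fibrant}. This proves (1). It also shows that a presheaf
which extends along anodyne maps is inner Kan.

For (3), let $\B=\Delta$, so that the cofibrations are the monomorphisms. If $X$
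is fibrant and $Z$ is arbitrary, the exponential $X^Z$ extends along anodyne maps
by \ref{products}, and so is fibrant. By \ref{proj}, $\Map$ computes derived
mapping spaces into fibrant objects, and $\Map(K\times Z,X)=\Map(K,X^Z)$. Hence
$W$ is stable under $-\times Z$. The pushout-product axiom follows by
two-out-of-three.

The weak equivalences of the Cisinski--Joyal model structure form the smallest
localiser $W'$ containing the spine inclusions. Here a localiser is a class which
has the two-out-of-three property, contains the maps that lift against all
monomorphisms, and whose monomorphisms are closed under pushouts and transfinite
composites \cite{Cisinski}. Clearly $W'\subset W$, so our fibrant objects are
fibrant for $W'$. Conversely, $W'$ contains the inner horn inclusions by
\ref{cancel}(b), so its fibrant objects are inner Kan. Two model structures with
the same cofibrations and the same fibrant objects coincide \cite{Joyal08}.
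\end{proof}

\subsection{Higher categories and higher operads}

It remains to impose completeness above the level of edges. This is an instance
of a general statement about localising the decorations.

\begin{para}{Localising the decorations.}
Let $u:Q\subset P$ be a monomorphism in $\wh\C$. For a presheaf $L$ marked by a
single index, write $L\dec u$ for the map $L\dec Q\subset L\dec P$. For a tree $T$
and a node $v$, mark $T$ by the single index $v$, and write $[T,v,u]$ for the
corner map $[\partial T\subset T;\,Q\subset P]$. Its target is $T$ with $P$ at
the node $v$ and $\bullet$ at all the other nodes. If $T$ is a corolla, then
$[T,v,u]=T\dec u$.
\end{para}

\begin{prop}\label{local}
An inner Kan presheaf $X$ is local for the maps $T\dec u$, with $T$ a corolla, if
and only if it extends along $[T,v,u]$ for all trees $T$ and all nodes $v$.
\end{prop}

\begin{proof}
Suppose $X$ has the extension property, and let $T$ be a corolla. By
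\ref{rules}(b), the map $T\dec u\pp E(\partial\Delta^m\subset\Delta^m)$ is a
corner map with normal base and a single index. By \ref{rules}(a) it is built from
maps $[S,w,u]$ and isomorphisms. So $\Map(T\dec u,X)$ is a trivial fibration.

Conversely, suppose $X$ is local. Call a normal presheaf $L$, marked by a single
index, \emph{good} if $\Map(L\dec u,X)$ is a weak equivalence. Let $S$ be a tree
with such a marking. The map $(\Sp S)\dec u$ is an isomorphism, or a pushout of
the corresponding map for the corolla at the marked node. So $\Sp S$ is good. The
inclusions $(\Sp S)\dec Q\subset S\dec Q$ and $(\Sp S)\dec P\subset S\dec P$ are
anodyne, so $S$ is good. By \ref{maps}, goodness is preserved by attaching a cell
with good boundary. Induction on dimension then shows that $\partial S$ is good.
Now $[T,v,u]$ is the map from the pushout of $T\dec Q$ and $(\partial T)\dec P$
along $(\partial T)\dec Q$ to $T\dec P$. Since $T$ and $\partial T$ are good, the
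Kan fibration $\Map([T,v,u],X)$ is a weak equivalence. It is therefore surjective
on vertices.
\end{proof}

\begin{para}{Completeness.}
Let $\Sigma P=\Delta^1\dec P$ denote suspension, from presheaves on $\Theta_m$ to
presheaves on $\Theta_{m+1}$. For $0\le k<n$ let
\[
j_k=\Sigma^k(\bullet\subset J)
\]
in presheaves on $\Theta_n$. This is the inclusion of a $k$-cell as the source of
an invertible $(k+1)$-cell. Rezk's model of $(\infty,n)$-categories \cite{Rezk}
consists of the Segal presheaves on $\Theta_n$ that are local for all the $j_k$.
Ara's $n$-quasi-categories \cite{Ara} are the fibrant objects of the
Cisinski--Joyal model structure that are local for the $j_k$ with $k>0$. We use the
same definitions for $n=\omega$; this gives the version of
$(\infty,\infty)$-categories assembled from cores, cf.~\cite{ORW}.

A Segal presheaf on $\Omega\wr\Theta_n$ has, for each choice of input and output
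colours, a Segal presheaf on $\Theta_n$ of operations. We call it an
\emph{$(\infty,n+1)$-operad} if it is complete on edges and all these presheaves
of operations are $(\infty,n)$-categories. The last condition says that it is local
for $T\dec{j_k}$, for all corollas $T$ and all $k<n$.
\end{para}

\begin{thm}\label{higher}
Let $0\le n\le\omega$. The presheaves on $\B\wr\Theta_n$ which fill inner horns
and extend along all the maps $[T,v,j_k]$, $0\le k<n$, are exactly the fibrant
objects of a left Bousfield localisation of the model structure of \ref{main}.
For $\B=\Delta$ they are the $(n+1)$-quasi-categories, and the localisation
presents the $(\infty,n+1)$-categories. For $\B=\Omega$ it presents the
$(\infty,n+1)$-operads.
\end{thm}

\begin{proof}
The model structure is left proper and combinatorial, so it can be localised at
the maps $T\dec{j_k}$ with $T$ a corolla. The fibrant objects of the localisation
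are the inner Kan presheaves that are local for these maps, and \ref{local}
describes them. By \ref{main}(2), the localisation presents the objects of $\LL$
that are local for the same maps. For $\B=\Delta$ the only corolla is $\Delta^1$,
and $\Delta^1\dec{j_k}=j_{k+1}$, while locality for $j_0$ is completeness on
edges. The identification with Ara's objects then follows from \ref{main}(3).
\end{proof}

In particular, Joyal's definition has the intended homotopy theory. Every
$\theta$-category $X$ determines a Segal presheaf $NX$, and every
$(\infty,\infty)$-category is of this form. Inverting the maps of
$\theta$-categories that become equivalences after completion yields the
$\infty$-category of $(\infty,\infty)$-categories. The same holds over $\Theta_n$
for $(\infty,n)$-categories.

\end{document}
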